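\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{List-decoding Reed--Solomon codes to radius $1-\varepsilon$\\ over fields of size $n\cdot\mathrm{poly}(1/\varepsilon)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Kwan and Sauermann proved that random Reed--Solomon codes of length $n$ and rate $\Omega(\eps)$ are $(1-\eps,\lceil 3/\eps\rceil)$-list-decodable over fields of almost linear size. The best field size known since then, due to Alrabiah, Guo, Guruswami, Li and Zhang, is $n\cdot 2^{O(1/\eps^2)}$. We reduce the dependence on $\eps$ from exponential to polynomial. For every $\gamma\in(0,1]$, fields of size $O(n/\eps^{1+\gamma})$ suffice at rate $\gamma\eps/15$, with the same list size $\lceil3/\eps\rceil$. In any fixed characteristic $\Omega(n/\eps)$ is necessary, so the exponent is optimal up to the arbitrarily small $\gamma$. For every fixed $\eta>0$ we also reach rate $(1-\eta)\eps$, within a factor $1-\eta$ of capacity, with list size $O(1/\eps)$ and field size $n\cdot\mathrm{poly}(1/\eps)$. The first result extends to random puncturings of arbitrary codes of large distance. The main tool is a first-moment argument along a binary tree, which uses the randomness of each evaluation point many times.
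\end{abstract}

\section{Introduction}

A code is \emph{$(1-\eps,L)$-list-decodable} if every word $y$ of length $n$ agrees in at least $\eps n$ positions with at most $L$ codewords. We prove the stronger \emph{average-radius} property: for every $y$, any $L+1$ distinct codewords have fewer than $(L+1)\eps n$ agreements with $y$ in total. Both properties are preserved when $L$ is increased.

The \emph{random $[n,k]$ Reed--Solomon code} over $\F_q$ is
\[
\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\F_q[X],\ \deg f<k\},
\]
where $\alpha=(\alpha_1,\dots,\alpha_n)$ is a uniformly random tuple of distinct elements of $\F_q$. More generally, the \emph{random puncturing} to length $n$ of a code $\cC\subseteq\Sigma^\Omega$ restricts its codewords to a uniformly random tuple $\alpha$ of $n$ distinct elements of $\Omega$. Logarithms are natural unless a base is shown.

At radius $1-\eps$, capacity limits the rate $k/n$ to essentially $\eps$. We ask how large $q/n$ must be for the rate to be comparable to $\eps$, with list size $O(1/\eps)$.

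\subsection{Previous results}

Rudra and Wootters \cite{RW} obtained rate $\Omega(\eps/(\log q\,\log^5(1/\eps)))$. Guo, Li, Shangguan, Tamo and Wootters \cite{GLSTW} obtained rate $\Omega(\eps/\log(1/\eps))$ over exponentially large fields. Ferber, Kwan and Sauermann \cite{FKS} were the first to reach rate $\Omega(\eps)$. For $c\ge5$ and $n$ large in terms of $\eps$ and $c$, they obtained rate $\eps/(3c)$ and list size $\lceil3/\eps\rceil$ whenever $q\ge n^{c/(c-1)}$. They asked whether $q\ge Cn$ suffices, and whether the rate can be $(1-o(1))\eps$.

Goldberg, Shangguan and Tamo \cite{GST} improved the constant in the rate. Brakensiek, Gopi and Makam \cite{BGM} obtained the optimal trade-off between rate, radius and list size, over fields exponentially large in $n$. Guo and Zhang then reached capacity over fields of quadratic size, and Alrabiah, Guruswami and Li over fields of linear size. The joint version of these two works proves the following \cite[Theorem 1.1]{AGGLZ}: if
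\begin{equation}\label{eq:old}
q\ \ge\ n+k\cdot2^{10L/\xi},
\end{equation}
then with high probability the random $[n,k]$ Reed--Solomon code is average-radius list-decodable with radius $\frac{L}{L+1}(1-\frac kn-\xi)$ and list size $L$. Radius $1-\eps$ forces $\xi<\eps$ and $L\ge1/\eps-1$. So \eqref{eq:old} answers both questions of \cite{FKS}, but with $q/n=2^{\Theta(1/\eps^2)}$. Later work extends this theory to other local properties and other codes \cite{LMS,YZ,LCL}. We know of no earlier bound on $q/n$ that is subexponential in $1/\eps$, at rate $\Omega(\eps)$ and with list size independent of $n$.

In a different direction, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}, followed by Jeronimo \cite{Jer}, showed that Reed--Solomon codes over prime fields are list-decodable up to capacity for arbitrary evaluation points. Their list size is a polynomial in $n$. Alrabiah, Goyal and Guruswami \cite{AGG} showed that for arbitrary evaluation points the list size must in general grow with $n$, and that in small characteristic it can be superpolynomial.

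\subsection{New results}

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following holds. Let $\eps\in(0,1)$ and $\gamma\in[0,1]$, and suppose that $\eps n\ge\log(5/\eps)$. If $q$ is a prime power and
\[
q\ \ge\ \frac{C_0\,n}{\eps^{1+\gamma}},\qquad
\frac kn\ \le\ \frac{\eps}{15}\,\max\Big\{\gamma,\ \frac1{1+\log(1/\eps)}\Big\},
\]
then with probability at least $1-\ee^{-\eps n}$ the random $[n,k]$ Reed--Solomon code over $\F_q$ is average-radius $(1-\eps,\lceil3/\eps\rceil)$-list-decodable.
\end{theorem}

The case $\gamma=1$ gives the list size and the best rate of \cite{FKS} over fields of size $O(n/\eps^2)$. Small $\gamma$ gives the optimal exponent, because in fixed characteristic every Reed--Solomon code of rate $\Omega(\eps)$ with list size independent of $n$ needs $q=\Omega(n/\eps)$. This lower bound is essentially known. It comes from the construction of Ben-Sasson, Kopparty and Radhakrishnan \cite{BKR}, and a version appears in \cite{AGGLZ}. We prove the form we need in Section~\ref{sec:lower}.

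A polynomial ratio $q/n$ is also enough to approach capacity.

\begin{theorem}\label{thm:capacity}
There is an absolute constant $C_1$ such that the following holds. Let $\eps\in(0,1)$ and $\eta\in(0,1/2]$, and suppose that $\eta\eps n\ge4$. If $q$ is a prime power and
\[
q\ \ge\ n\cdot(2/\eps)^{C_1/\eta^7},\qquad \frac kn\ \le\ (1-\eta)\eps,
\]
then with probability at least $1-2\ee^{-\eps n/4}$ the random $[n,k]$ Reed--Solomon code over $\F_q$ is average-radius $\big(1-\eps,\lceil C_1/(\eta^4\eps)\rceil\big)$-list-decodable.
\end{theorem}

The improvement over \eqref{eq:old} is in the regime of \cite{FKS}, where $\eta$ is fixed and $\eps\to0$. For fixed $\eps$ and $\eta\to0$, the result of \cite{AGGLZ} remains better in both field size and list size. Our theorems also allow $\eps$ to be polynomially small in $n$, and the field size is then still polynomial in $n$.

Theorem~\ref{thm:main} uses only linearity and distance. It is a case of the following result.

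\begin{theorem}\label{thm:general}
There is an absolute constant $C_0$ such that the following holds. Let $\eps\in(0,1)$, $0<\delta\le\eps^2/C_0$ and $k>0$. Let $\cC\subseteq\Sigma^\Omega$ have relative distance at least $1-\delta$, and suppose that
\begin{itemize}
\item[(i)] $\cC$ is linear of dimension at most $k$, or
\item[(ii)] $|\cC|\le\delta^{-k}$.
\end{itemize}
If $\eps^{-1}\log(5/\eps)\le n\le|\Omega|/2$ and
\[
k\ \le\ \frac{\eps n}{5}\cdot\frac{\log(\eps^2/\delta)}{\log(1/\delta)},
\]
then with probability at least $1-\ee^{-\eps n}$ the random puncturing of $\cC$ to length $n$ is average-radius $(1-\eps,\lceil3/\eps\rceil)$-list-decodable.
\end{theorem}

For codes of distance $1-\eps^2/C_0$ and size at least $1/\eps$, case (ii) allows length $n=O(\eps^{-1}\log|\cC|)$. For such codes this removes the factor $\log^5(1/\eps)$ from the bound of \cite{RW}. Case (i) has no dependence on the alphabet size. We have not optimized constants.

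\subsection{The method}

Suppose that codewords $f_1,\dots,f_T$ are close to $y$. Following \cite{GLSTW}, consider the sets $E_i=\{j:f_j(\alpha_i)=y_i\}$. As in \cite{FKS}, once two codewords are determined, it is unlikely that they collide at a fresh random point. The arguments of \cite{FKS,AGGLZ} gain at most one unlikely event from each coordinate. This is wasteful when the agreements are concentrated on few coordinates with large $E_i$.

We place the codewords at the leaves of a binary tree and cut each $E_i$ into small pieces that lie in disjoint subtrees. Section~\ref{sec:tree} shows that each piece can be charged its own unlikely event, even though the pieces of $E_i$ share the point $\alpha_i$. Pieces of size two and a dimension count give Theorem~\ref{thm:general} in Section~\ref{sec:general}. For Theorem~\ref{thm:capacity}, proved in Section~\ref{sec:capacity}, we use larger pieces and replace dimension by a potential function. The only external result we use is the generic rank theorem of \cite{BGM,AGGLZ}, and it is needed only for Theorem~\ref{thm:capacity}.

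\section{Counting rare events along a tree}\label{sec:tree}

\subsection{Patterns}

Fix a finite set $\Omega$, an integer $n\le|\Omega|/2$, a number $\delta\in(0,1)$, and a finite nonempty set $\Lambda$ of labels. Let $\alpha$ be a uniformly random tuple of $n$ distinct elements of $\Omega$.

A \emph{tree} is a finite rooted tree in which every internal node has a left child and a right child. Two nodes are \emph{incomparable} if they are distinct and neither is an ancestor of the other. A \emph{piece} is a pair $(i,e)$, where $i\in[n]$ is its \emph{coordinate} and $e$ is a nonempty set of leaves. The piece \emph{sits} at the lowest common ancestor of $e$.

A \emph{pattern} $P$ consists of a tree, a label from $\Lambda$ on each leaf, and a set of pieces, subject to one condition:
\begin{equation}\label{eq:fresh}
\text{distinct pieces with the same coordinate sit at incomparable nodes.}
\end{equation}
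Let $I(P)$ be the sum of $|e|$ over the pieces of $P$. If $(i,e)$ sits at $v$, its \emph{past} consists of the pieces at proper descendants of $v$ and the pieces at $v$ with coordinate smaller than $i$. By \eqref{eq:fresh}, the coordinate $i$ does not occur in the past.

A \emph{rule} assigns to each piece $(i,e)$, sitting at a node $v$, a subset of $\Omega$ of size at most $\delta|\Omega|$, called its \emph{trap}. The trap may depend only on
\begin{itemize}
\item the labelled subtree rooted at $v$, viewed as a tree in its own right, and the set $e$;
\item the pieces in the past, and the points $\alpha_{i'}$ at their coordinates.
\end{itemize}
The piece is \emph{rare} if $\alpha_i$ lies in its trap. Let $r(P)$ be the number of rare pieces of $P$.

\begin{lemma}\label{lem:tree}
Fix a rule, an integer $T\ge1$ and a real $u>0$. With probability at least $1-\ee^{-u}$, every pattern $P$ with $T$ leaves satisfies
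\[
r(P)\log(1/\delta)\ \le\ I(P)\log T+T\log|\Lambda|+6n+2T(u+2\log T).
\]
\end{lemma}

\begin{proof}
Give a pattern the weight $\wt(P)=T^{-I(P)}\delta^{-r(P)}$. For $1\le t\le T$, let $Z_t$ be the total weight of all patterns with $t$ leaves, the leaves being numbered from left to right. Put
\[
\rho=T^2\ee^u,\qquad b_t=\sum_{\emptyset\ne e\subseteq[t]}T^{-|e|}=(1+1/T)^t-1,\qquad z_t=|\Lambda|^t\rho^{2t-1}\ee^{3nb_t}.
\]
Let $G_t$ be the event that $Z_s\le z_s$ for all $s<t$. We claim that
\begin{equation}\label{eq:moment}
\E[Z_t\mathbf 1_{G_t}]\le T z_t/\rho.
\end{equation}

First fix a pattern, and let $B\subseteq[n]$ be the set of coordinates of its root pieces. By \eqref{eq:fresh}, each $i\in B$ occurs in exactly one piece. Condition on $(\alpha_i)_{i\notin B}$, and expose the points $\alpha_i$ with $i\in B$ in increasing order of $i$. When $\alpha_i$ is exposed, the trap of its piece is already determined, and $\alpha_i$ is uniform on more than $|\Omega|/2$ points. So the piece is rare with conditional probability at most $2\delta$. Since $1+2\delta\cdot\delta^{-1}=3$, we get
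\begin{equation}\label{eq:root}
\E\big[\delta^{-(\text{number of rare root pieces})}\ \big|\ (\alpha_i)_{i\notin B}\big]\le3^{|B|}.
\end{equation}
For $t=1$ this gives $\E Z_1\le|\Lambda|(1+3b_1)^n\le z_1/\rho$.

Now let $t\ge2$. A pattern with $t$ leaves is specified by
\begin{itemize}
\item a number $1\le s<t$ and a set $B\subseteq[n]$;
\item a left pattern $P_1$ with $s$ leaves and a right pattern $P_2$ with $t-s$ leaves, neither using a coordinate of $B$;
\item for each $i\in B$, a set $e_i$ of leaves that meets both sides.
\end{itemize}
A piece of $P_1$ or $P_2$ is rare in the whole pattern exactly when it is rare in $P_1$ or $P_2$ alone. The sum of $T^{-|e|}$ over the sets $e$ meeting both sides is $a_s=b_t-b_s-b_{t-s}$.

Let $Z_s^B\le Z_s$ be the total weight of the patterns with $s$ leaves that use no coordinate of $B$. The weight of each such pattern is a function of $(\alpha_i)_{i\notin B}$. Hence the event
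\[
H_{s,B}=\{Z_s^B\le z_s\ \text{ and }\ Z_{t-s}^B\le z_{t-s}\}
\]
is determined by $(\alpha_i)_{i\notin B}$, and it contains $G_t$. In the terms with given $s$ and $B$, bound $\mathbf 1_{G_t}$ by $\mathbf 1_{H_{s,B}}$ and apply \eqref{eq:root}. This gives
\[
\E[Z_t\mathbf 1_{G_t}]
\le\sum_{s=1}^{t-1}\sum_{B\subseteq[n]}(3a_s)^{|B|}\,\E\big[Z_s^BZ_{t-s}^B\mathbf 1_{H_{s,B}}\big]
\le\sum_{s=1}^{t-1}(1+3a_s)^nz_sz_{t-s}
\le\frac{(t-1)z_t}{\rho},
\]
which proves \eqref{eq:moment}.

By Markov's inequality, each $t$ is the first index with $Z_t>z_t$ with probability at most $T/\rho$. So $Z_T\le z_T$ with probability at least $1-T^2/\rho=1-\ee^{-u}$. In that case $\wt(P)\le z_T$ for every pattern $P$ with $T$ leaves. Take logarithms and use $b_T<2$.
\end{proof}

\subsection{Choosing the tree}

Let $J_v$ denote the set of leaves below a node $v$, with $J_v=\{v\}$ for a leaf. For a set $E$ of leaves, the \emph{clades} of $E$ are the distinct nonempty sets of the form $E\cap J_v$. A clade with lowest common ancestor $v$ equals $E\cap J_v$. Hence disjoint clades of $E$ have incomparable lowest common ancestors. So if we are given sets $E_1,\dots,E_n$ and choose pairwise disjoint clades $e$ of each $E_i$, the pieces $(i,e)$ satisfy \eqref{eq:fresh}.

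The next lemma follows from classical subtree counts for the coalescent, or Yule, tree \cite{Ald,MS}. We include the proof.

\begin{lemma}\label{lem:clades}
Let $E_1,\dots,E_n\subseteq[T]$ and $I=\sum_i|E_i|$.
\begin{itemize}
\item[(a)] There is a tree with leaf set $[T]$ in which the sets $E_i$ have, in total, at least $(I-n)/3$ clades of size two.
\item[(b)] For each integer $w\ge1$ there is a tree with leaf set $[T]$ in which the sets $E_i$ can be partitioned into, in total, at most $n+2I/w$ clades of size at most $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Build a random tree by starting from singletons and repeatedly merging a uniformly random pair of the current clusters. Order the children arbitrarily. Given that a step merges two clusters that both meet $E$, it merges a uniformly random such pair. So the process induced on $E$ is the same process on $|E|$ points.

Let $m_s(t)$ be the expected number of clades of size $s$ of a set of size $t$. Then $m_1(t)=t$ and $m_t(t)=1$. After its first step, the process on $t+1$ points is the process on $t$ clusters. By symmetry, the doubled cluster is a uniformly random leaf of the resulting tree. Hence
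\[
m_s(t+1)=\Big(1-\frac st\Big)m_s(t)+\frac{s-1}{t}\,m_{s-1}(t)\qquad(2\le s\le t).
\]
Induction on $t$ gives $m_s(t)=2t/(s(s+1))$ for all $s<t$.

In particular $m_2(t)\ge(t-1)/3$ for every $t$. Summing over the sets $E_i$ proves (a).

For (b), partition each $E_i$ into its maximal clades of size at most $w$. If $t=|E_i|\le w$, there is at most one part. Otherwise the number of parts is one more than the number of clades of size greater than $w$, because the clades form a binary tree. Its expectation is
\[
2+\sum_{s=w+1}^{t-1}\frac{2t}{s(s+1)}=\frac{2t}{w+1}.
\]
Summing over $i$ proves (b).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $C_0$ with $\log C_0>400$. Put $g=\log(\eps^2/\delta)>400$ and $T=\lceil3/\eps\rceil+1$. Then $3\le\eps T\le5$ and $\log T\le\eps n$.

\emph{The rule.} Pieces of size other than two get the empty trap. Consider a piece $(i,\{j,j'\})$ at a node $v$.

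In case (i) we use a single label. Let $K$ be the linear space of tuples $(c_l)_{l\in J_v}$ of codewords such that $c_l(\alpha_{i'})=c_{l'}(\alpha_{i'})$ for every piece $(i',\{l,l'\})$ of size two in the past. The trap is
\begin{equation}\label{eq:trap1}
\{x\in\Omega:\ c_j(x)=c_{j'}(x)\text{ for all }c\in K\}
\end{equation}
if this set has size at most $\delta|\Omega|$, and is empty otherwise.

In case (ii) we take $\Lambda=\cC$. If $j$ and $j'$ have different labels, the trap is the set on which these two codewords agree. Otherwise it is empty.

Assume that the conclusion of Lemma~\ref{lem:tree} holds with $u=\eps n$. This has probability at least $1-\ee^{-\eps n}$.

\emph{The pattern of a bad list.} Suppose that distinct $f_1,\dots,f_T\in\cC$ have at least $\eps nT$ agreements with a word $y$ in total. Put $E_i=\{j:f_j(\alpha_i)=y_i\}$. Take the tree from Lemma~\ref{lem:clades}(a), and take as pieces all pairs $(i,e)$ where $e$ is a clade of $E_i$ of size two. Distinct clades of $E_i$ of size two are disjoint, so this gives a pattern $P$. If $N$ is its number of pieces, then $I(P)=2N$ and
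\[
N\ \ge\ \frac{\eps nT-n}{3}\ \ge\ \frac29\,\eps nT.
\]

In case (ii), label the leaf $j$ by $f_j$. Then every piece is rare, and $T\log|\Lambda|\le kT\log(1/\delta)$.

In case (i), the space $K$ of each piece contains $(f_l)_{l\in J_v}$. So \eqref{eq:trap1} lies in the agreement set of $f_j$ and $f_{j'}$, and it is therefore the trap. Impose the constraints of the pieces from the leaves upwards, in increasing order of coordinates at each node. The solution space starts with dimension at most $k$ at each leaf, and dimensions add when two subtrees are joined. Every piece that is not rare lowers the dimension by one. Hence $r(P)\ge N-kT$.

In both cases Lemma~\ref{lem:tree} gives
\[
N\big(\log(1/\delta)-2\log T\big)\ \le\ kT\log(1/\delta)+6n+2T(\eps n+2\log T)\ \le\ \eps nT\Big(\frac g5+8\Big).
\]
Also $\log(1/\delta)-2\log T\ge g-2\log5\ge g-4$. Therefore $\frac29(g-4)\le\frac g5+8$. This means $g\le400$, a contradiction.
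\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply case (i) of Theorem~\ref{thm:general} to the polynomials of degree less than $k$ on $\Omega=\F_q$, with $\delta=\eps^{2+\gamma}/C_0$. We have $q\ge2n$. Distinct polynomials agree at fewer than $k\le\eps n\le\delta q$ points. With $\lambda=\log(1/\eps)$,
\[
\frac{\log(\eps^2/\delta)}{\log(1/\delta)}=\frac{\gamma\lambda+\log C_0}{(2+\gamma)\lambda+\log C_0}\ \ge\ \frac13\max\Big\{\gamma,\frac1{1+\lambda}\Big\},
\]
so the condition on $k$ holds.
\end{proof}

\section{Proof of Theorem \ref{thm:capacity}}\label{sec:capacity}

Clades of size two capture only a constant fraction of the agreements, so we now use larger clades. We first treat lists whose size does not depend on $\eps$. We then use them to control a potential function along the tree.

\subsection{Short lists}

The \emph{weight} of a sequence $e_1,\dots,e_n\subseteq[t]$ is $\sum_i(|e_i|-1)_+$, where $x_+=\max(x,0)$. The sequence is \emph{$\kappa$-weakly-partition-connected} if every partition $\Pi$ of $[t]$ satisfies
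\[
\sum_i(|\Pi(e_i)|-1)_+\ \ge\ \kappa(|\Pi|-1),
\]
where $\Pi(e)$ is the set of parts that meet $e$.

Let $g_1,\dots,g_{t-1}$ be unknown polynomials of degree less than $\kappa$, and let $g_t=0$. For each $i$ with $e_i\neq\emptyset$ and each $j\in e_i$ other than $\min e_i$, take the equation $g_j(X_i)=g_{\min e_i}(X_i)$. Let $A(X_1,\dots,X_n)$ be the matrix of this linear system in the $\kappa(t-1)$ unknown coefficients. We use the following theorem, which is implicit in \cite{BGM} and is stated in this form in \cite[Section 2.4]{AGGLZ}.

\begin{theorem}[\cite{BGM,AGGLZ}]\label{thm:generic}
If $t\ge2$ and $e_1,\dots,e_n\subseteq[t]$ is $\kappa$-weakly-partition-connected, then $A$ has full column rank over $\F_q(X_1,\dots,X_n)$.
\end{theorem}

Fix positive integers $k\le n$, $d$ and $h$. Call $\alpha$ \emph{good} if the following holds for all $2\le t\le h+1$. Whenever $f_1,\dots,f_t$ are distinct polynomials of degree less than $k$, and $e_1,\dots,e_n\subseteq[t]$ are such that $j\mapsto f_j(\alpha_i)$ is constant on $e_i$ for each $i$, the weight of $e_1,\dots,e_n$ is less than $(k+d)(t-1)$.

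The next proof substitutes the points one at a time, as in \cite{AGGLZ}.

\begin{lemma}\label{lem:short}
Let $0<\theta\le1$ and $\theta k\le d\le k$. If
\begin{equation}\label{eq:q1}
q\ \ge\ n\cdot\frac{11h^2}{\theta}\Big(\frac{\ee n}{k}\Big)^{5h^2/\theta},
\end{equation}
then $\alpha$ is good with probability at least $1-\ee^{-k}$.
\end{lemma}

\begin{proof}
Put $\kappa=k+d\le2k$. If $\alpha$ is not good, choose a violation with $t$ minimal and, subject to this, with $\sum_i|e_i|$ minimal. Then the weight is exactly $\kappa(t-1)$ and no $e_i$ is a singleton. Hence $\sum_i|e_i|\le2\kappa(t-1)\le4hk$.

By minimality of $t$, the restriction of the sequence to a nonempty proper subset $U$ of $[t]$ has weight at most $\kappa(|U|-1)$. So for a partition $\Pi$ with at least two parts,
\[
\sum_i(|\Pi(e_i)|-1)_+\ \ge\ \kappa(t-1)-\sum_{U\in\Pi}\kappa(|U|-1)=\kappa(|\Pi|-1).
\]
Thus the sequence is $\kappa$-weakly-partition-connected. The number of possible sequences is at most
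\begin{equation}\label{eq:count}
\sum_{t=2}^{h+1}\ \sum_{l\le4hk}\binom{nt}{l}\ \le\ \sum_{t=2}^{h+1}\Big(\frac nk\Big)^{4hk}\Big(1+\frac kn\Big)^{nt}\ \le\ \Big(\frac{\ee n}{k}\Big)^{4hk}.
\end{equation}

Fix one such sequence. Its matrix $A$ has full column rank by Theorem~\ref{thm:generic}. If $f_1,\dots,f_t$ form a violation with this sequence, then the tuples $(X^a(f_j-f_t))_{j<t}$ for $0\le a\le d$ are linearly independent vectors in the kernel of $A(\alpha)$. Substitute $X_i=\alpha_i$ for $i=1,\dots,n$ in turn. Each step changes at most $h$ rows, so it lowers the rank by at most $h$. A violation therefore requires the rank to drop in at least $s=\lceil d/h\rceil\ge\theta k/h$ steps.

Given $\alpha_1,\dots,\alpha_{i-1}$, fix a nonzero minor of maximum size of the current matrix. Its degree in $X_i$ is at most $2hk$, so at most $2hk$ values of $\alpha_i$ make it vanish identically. Since $q\ge2n$, step $i$ lowers the rank with conditional probability at most $4hk/q$. So the fixed sequence occurs in a violation with probability at most
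\[
\binom ns\Big(\frac{4hk}{q}\Big)^s\ \le\ \Big(\frac{11h^2n}{\theta q}\Big)^s\ \le\ \Big(\frac{\ee n}{k}\Big)^{-5hk}.
\]
A union bound using \eqref{eq:count} finishes the proof.
\end{proof}

\subsection{A potential function}

Fix a positive integer $M$. For a subspace $Y\subseteq\F_q^D$, let $\supp Y$ be the set of coordinates that do not vanish identically on $Y$. Define
\begin{equation}\label{eq:phi}
\Phi(Y)=\dim Y+\min_{Y_0\subseteq Y}\Big(M(\dim Y-\dim Y_0)+|\supp Y_0|\Big),
\end{equation}
where $Y_0$ ranges over the subspaces of $Y$. Clearly $\Phi\ge0$ and $\Phi(\{0\})=0$. We need three more properties.

\begin{itemize}
\item[(P1)] If $Y'\subseteq Y$, then $\Phi(Y')\le\Phi(Y)-(\dim Y-\dim Y')$.

Indeed, if $Y_0$ is a minimizer for $Y$, then $Y_0\cap Y'$ has no larger support, and its codimension in $Y'$ is at most that of $Y_0$ in $Y$.

\item[(P2)] If deleting one coordinate maps $Y^+$ onto $Y'$, then $\Phi(Y^+)\le\Phi(Y')+2$.

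Indeed, $\dim Y^+\le\dim Y'+1$. The preimage of a minimizer for $Y'$ has the same codimension, and its support is larger by at most one.

\item[(P3)] Let $Y_1\subseteq\F_q^{D_1}$ and $Y_2\subseteq\F_q^{D_2}$, and let
$Y=\{y\in\F_q^{D_1\cup D_2}:\ y|_{D_1}\in Y_1,\ y|_{D_2}\in Y_2\}$.
Then $\Phi(Y)\le\Phi(Y_1)+\Phi(Y_2)$.

Indeed, the bound holds for $Y_1\oplus Y_2$ on the disjoint union of $D_1$ and $D_2$, by taking the direct sum of minimizers. By (P1) it holds for the subspace where the two copies of each common coordinate are equal. Deleting one copy of each preserves dimensions and does not enlarge supports.
\end{itemize}

A \emph{system} $\sigma$ on a finite set $J$ consists of a set $D\subseteq[n]$ and nonempty sets $e_i\subseteq J$ for $i\in D$. Let $K_\sigma$ be the space of tuples $f=(f_j)_{j\in J}$ of polynomials of degree less than $k$ such that $j\mapsto f_j(\alpha_i)$ is constant on $e_i$ for each $i\in D$. Write $y(f)\in\F_q^D$ for the vector of these constant values. For $x\in\F_q$ and nonempty $e\subseteq J$, put
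\[
Y_\sigma=\{y(f):f\in K_\sigma\},\qquad
Y_\sigma(x,e)=\{y(f):f\in K_\sigma,\ j\mapsto f_j(x)\text{ is constant on }e\},
\]
and
\[
\Gamma(\sigma,e)=\{x\in\F_q:\ \Phi(Y_\sigma(x,e))>\Phi(Y_\sigma)-M\}.
\]
Call $j\in J$ \emph{saturated} if it lies in at least $k+2d$ of the sets $e_i$.

\begin{lemma}\label{lem:drop}
Suppose that $\alpha$ is good, $hd\ge M(M+1)k$ and $q>\binom{h+1}2$. Let $\sigma$ be a system such that some tuple in $K_\sigma$ has pairwise distinct entries. If $e$ contains at least $h+1$ saturated elements, then $|\Gamma(\sigma,e)|<k$.
\end{lemma}

\begin{proof}
Write $Y=Y_\sigma$, and let $Y_0$ attain the minimum in \eqref{eq:phi}. Let $S\subseteq e$ consist of $h+1$ saturated elements. For $j\in S$, the vector $y(f)$ gives the values of $f_j$ at $k$ or more distinct points. So there is a linear map $\varphi_j$ on $Y$ with $f_j=\varphi_j(y(f))$ for all $f\in K_\sigma$.

\emph{Case 1: there are distinct $j,j'\in S$ with $\varphi_j=\varphi_{j'}$ on $Y_0$.}
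Choose $f\in K_\sigma$ with $f_j\ne f_{j'}$. The polynomial $f_j-f_{j'}$ has fewer than $k$ roots. If $x$ is not a root, then
\[
H=\{y\in Y:\ \varphi_j(y)(x)=\varphi_{j'}(y)(x)\}
\]
has codimension one in $Y$ and contains $Y_0$. Using $Y_0$ in the definition of $\Phi(H)$ gives $\Phi(H)\le\Phi(Y)-1-M$. Since $Y_\sigma(x,e)\subseteq H$, property (P1) shows that $x\notin\Gamma(\sigma,e)$.

\emph{Case 2: the maps $\varphi_j|_{Y_0}$, $j\in S$, are pairwise different.}
Let
\[
U=\{i\in\supp Y_0:\ e_i\cap S\ne\emptyset\}.
\]
We first show that $U$ is large. A vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces. So there is $y\in Y_0$ for which the polynomials $\varphi_j(y)$, $j\in S$, are distinct. Choose $S'\subseteq S$ of size $h$ on which they are nonzero, and add the zero polynomial with a new index $*$.

For $i\in U$, these $h+1$ polynomials take a constant value at $\alpha_i$ on the set $e_i\cap S'$. For $i\in D\setminus U$, either $y_i=0$ or $e_i\cap S=\emptyset$, so they take a constant value at $\alpha_i$ on $(e_i\cap S')\cup\{*\}$. For $i\notin D$ take the empty set. This sequence of sets has weight at least $h(k+2d)-|U|$. Since $\alpha$ is good, the weight is less than $h(k+d)$. Therefore
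\[
|U|>hd\ge M(M+1)k.
\]

Next let $Y_1=\{y\in Y_0:\varphi_j(y)=0\text{ for all }j\in S\}$. Then $\supp Y_1\subseteq(\supp Y_0)\setminus U$. As $Y_0$ is a minimizer, $M(\dim Y_0-\dim Y_1)\ge|U|$. So the map $y\mapsto(\varphi_j(y))_{j\in S}$ on $Y$ has rank greater than $(M+1)k$. Fix $j_0\in S$. Tuples with all entries equal form a space of dimension $k$, so the map
\[
\psi(y)=\big(\varphi_j(y)-\varphi_{j_0}(y)\big)_{j\in S}
\]
has rank greater than $Mk$.

Let $\psi_x$ be $\psi$ followed by evaluation at $x$. The values $\psi_x(y)$ at any $k$ distinct points $x$ determine $\psi(y)$. Hence $\psi_x$ has rank less than $M$ for fewer than $k$ points $x$. For every other $x$, the space $Y_\sigma(x,e)\subseteq\ker\psi_x$ has codimension at least $M$ in $Y$, and (P1) shows that $x\notin\Gamma(\sigma,e)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
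\emph{Parameters.} The property passes to subcodes, so we may assume that $k=\lfloor(1-\eta)\eps n\rfloor$. Then $k\ge\eps n/4$. Put
\[
d=\Big\lfloor\frac{\eta\eps n}4\Big\rfloor,\quad
\theta=\frac\eta8,\quad
M=\Big\lceil\frac{48}\eta\Big\rceil,\quad
h=\Big\lceil\frac{M(M+1)}\theta\Big\rceil,\quad
w=\Big\lceil\frac{12h}\eta\Big\rceil,\quad
T=\Big\lceil\frac w\eps\Big\rceil .
\]
Since $\eta\eps n\ge4$, we have
\[
\theta k\le d\le k,\qquad hd\ge M(M+1)k,\qquad k+2d\le(1-\eta/2)\eps n.
\]
Also $h=O(\eta^{-3})$, $w=O(\eta^{-4})$ and $\log T=O(\eta^{-1}\log(2/\eps))$. So if $C_1$ is large enough, then $T\le C_1/(\eta^4\eps)$, and the hypothesis on $q$ implies both \eqref{eq:q1} and
\begin{equation}\label{eq:q2}
\log(q/k)>\frac{104\,w}{\eta}\log T.
\end{equation}
In particular $q\ge2n$ and $q>\binom{h+1}{2}$.

\emph{The rule.} Take $\Omega=\F_q$, $\delta=k/q$ and a single label. A set of pieces at or below a node $v$ defines a system on $J_v$: let $D$ be the set of their coordinates, and let $e_i$ be the union of those with coordinate $i$. For a piece $(i,e)$ at $v$, let $\sigma$ be the system on $J_v$ defined by its past. The trap is $\Gamma(\sigma,e)$ if this set has size less than $k$, and is empty otherwise. The trap depends only on the permitted data.

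By Lemmas~\ref{lem:short} and~\ref{lem:tree}, with probability at least $1-2\ee^{-k}\ge1-2\ee^{-\eps n/4}$ the tuple $\alpha$ is good and the conclusion of Lemma~\ref{lem:tree} holds with $u=k$. Assume both.

Suppose that distinct polynomials $f_1,\dots,f_T$ of degree less than $k$ have $I\ge\eps nT$ agreements with some word in total. Let $E_i\subseteq[T]$ index those that agree with it at coordinate $i$. We will derive a contradiction.

\emph{The pattern.} Since $I\ge wn$, Lemma~\ref{lem:clades}(b) gives a pattern $P$ whose pieces partition the sets $E_i$, have size at most $w$, and number
\[
N\le n+2I/w\le3I/w.
\]
Thus $I(P)=I$. Say that $j\in e$ is saturated at the piece $(i,e)$ if it is saturated in the system defined by the past of that piece. Call the piece a \emph{test} if at least $h+1$ of its elements are saturated at it.

The pieces containing a given leaf $j$ sit on the path from $j$ to the root. They have distinct coordinates, and they are linearly ordered by the relation of being in the past. So $j$ is saturated at all of them except the first $k+2d$. The number of pairs consisting of a piece and an element saturated at it is therefore at least
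\[
I-T(k+2d)\ge\eta I/2.
\]
Pieces that are not tests account for at most $hN\le\eta I/4$ of these pairs, and each test accounts for at most $w$. So the number of tests is at least $\eta I/(4w)$.

\emph{Many tests are rare.} Add the pieces from the leaves upwards, in increasing order of coordinates at each node. Follow the value $\Phi(Y_\sigma)$, where $\sigma$ is the system defined by the pieces added so far in the current subtree. At each leaf the value starts at zero. When two subtrees are joined, the new value is at most the sum of their values, by (P3).

Suppose that a piece $(i,e)$ is added to the system $\sigma$ of its past. Its coordinate is new, and deleting that coordinate maps the new space onto $Y_\sigma(\alpha_i,e)$. By (P2), the new value is at most
\[
\Phi(Y_\sigma(\alpha_i,e))+2,
\]
which is at most $\Phi(Y_\sigma)+2$ by (P1).

Now suppose that the piece is a test, sitting at $v$. Each set $e_{i'}$ of $\sigma$ lies in $E_{i'}$, so $K_\sigma$ contains the tuple $(f_j)_{j\in J_v}$, whose entries are distinct. By Lemma~\ref{lem:drop}, the trap is $\Gamma(\sigma,e)$. If the test is not rare, the new value is therefore at most $\Phi(Y_\sigma)+2-M$.

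The final value at the root is nonnegative. So the number of tests that are not rare is at most $2N/M\le\eta I/(8w)$. It follows that
\[
r(P)\ \ge\ \frac{\eta I}{8w}.
\]

\emph{The contradiction.} We have $n\le I$, $T\le kT\le I$ and $\log T\ge1$. Lemma~\ref{lem:tree} gives
\[
\frac{\eta I}{8w}\log(q/k)\ \le\ I\log T+6n+2T(k+2\log T)\ \le\ 13\,I\log T,
\]
which contradicts \eqref{eq:q2}. So the code is average-radius $(1-\eps,T-1)$-list-decodable.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

The following proposition is the subspace polynomial construction of \cite{BKR}, applied to an arbitrary set of evaluation points. See \cite{AGGLZ} for a similar deduction, and \cite{AGG} for larger lists in full-length codes.

\begin{proposition}\label{prop:lower}
Let $q=p^m$ with $p$ prime, let $k\le n\le q$ and $\eps\in(0,1)$, and put $v=\lfloor\log_p(1/\eps)\rfloor$. If $q\le k/(p\eps)^2$, then every $[n,k]$ Reed--Solomon code over $\F_q$ has at least $q/p^{v^2}$ codewords in some Hamming ball of relative radius $1-\eps$.
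\end{proposition}

\begin{proof}
The hypothesis gives $p\eps\le1$, so $v\ge1$. It also gives $q/p^{2v}<q(p\eps)^2\le k$. We may assume that $m>v^2$, since otherwise the claim is trivial. Then $m\ge2v$.

There are at least $p^{v(m-v)}=q^v/p^{v^2}$ subspaces $V$ of $\F_q$ of codimension $v$ over $\F_p$. For each of them, $Q_V(X)=\prod_{a\in V}(X-a)$ is additive and has the form
\[
Q_V(X)=X^{q/p^v}+\sum_{l=1}^{m-v}a_lX^{q/p^{v+l}}.
\]
At least $q/p^{v^2}$ of these subspaces share the coefficients $a_1,\dots,a_{v-1}$. For those we can write $Q_V=G-g_V$ with a common polynomial $G$. The polynomials $g_V$ are distinct, have no constant term, and have degree at most $q/p^{2v}<k$.

The polynomial $Q_V$ takes only $p^v$ values on $\F_q$. So it takes some value $b_V$ on at least $n/p^v\ge\eps n$ evaluation points. The polynomials $g_V+b_V$ are distinct, and each agrees with $G$ on at least $\eps n$ evaluation points.
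\end{proof}

Fix $p$ and $c>0$. By Proposition~\ref{prop:lower}, long Reed--Solomon codes in characteristic $p$ with rate at least $c\eps$, radius $1-\eps$ and list size independent of $n$ must have $q>cn/(p^2\eps)$. Together with Theorem~\ref{thm:main}, this determines the exponent in every fixed characteristic: the infimum of the numbers $a$ for which $q=O(n/\eps^a)$ permits rate $\Omega(\eps)$ and list size $O(1/\eps)$ is exactly $1$.

Two questions remain open. At $q=O(n/\eps)$, Theorem~\ref{thm:main} gives rate $\Omega(\eps/\log(1/\eps))$, and we do not know whether the logarithm can be removed. We also do not know whether the list size in Theorem~\ref{thm:capacity} can be reduced to $O(1/(\eta\eps))$ while $q/n$ stays polynomial in $1/\eps$.

\end{document}
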